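\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lq}{\widetilde{\mathcal{L}}}

\begin{document}

\title{Forced waves and their basins of attraction\\ in a time-periodic shifting environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $u_t=u_{xx}+ug(t,x-ct,u)$, where $g$ is time periodic, of KPP type at $-\infty$ with spreading speed $c^*$, and unfavorable near $+\infty$. Assuming neither monotonicity of $g$ in space nor any rate of convergence to its limit, we classify all forced time periodic waves for every $c\in\R$. A KPP type wave exists if and only if $c$ is below a spectral threshold $\hat c\ge c^*$, and it is unique. Pulse waves exist if and only if $c<-c^*$, or $c=-c^*$ and the linearized equation is nonoscillatory at $-\infty$. They then form a single ordered curve. We also give necessary and sufficient conditions on the initial value for uniform convergence to each wave and for extinction.
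\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+ug(t,x-ct,u),\quad t>0,\ x\in\R,\\
u(0,\cdot)=\phi,
\end{cases}
\end{equation}
where $c\in\R$ and $\phi\not\equiv0$ is bounded, continuous and nonnegative. It describes a population whose habitat varies with the seasons and moves at speed $c$, because of climate change \cite{BDNZ} or because the habitat is itself an invading host \cite{FLW}. We write $a(t,x):=g(t,x,0)$, and a bar denotes the time average over one period. Our standing assumptions are the following.
\begin{enumerate}
\item[(H1)] $g$ is locally H\"older continuous on $\R^2\times\R_+$ and $T$-periodic in $t$, and $a$ is bounded. In the variable $u$, $g$ is non-increasing and Lipschitz on bounded sets, uniformly in $(t,x)$. Moreover, $g(\cdot,\cdot,M)\le0$ for some $M>0$.
\item[(H2)] As $x\to-\infty$, $g(t,x,u)$ converges locally uniformly to a function $g_-(t,u)$ that is strictly decreasing in $u$, and $a_-:=g_-(\cdot,0)$ satisfies $\bar a_->0$.
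\item[(H3)] There are $R>0$ and a continuous $T$-periodic function $b$ with $\bar b<0$ such that $a(t,x)\le b(t)$ for $x\ge R$.
\item[(H4)] Either $a(t,x)\le a_-(t)$ on $\R^2$, or $g(t_0,x_0,\cdot)$ is strictly decreasing for some $(t_0,x_0)$.
\end{enumerate}
The equation $u'=ug_-(t,u)$ has a positive periodic solution $\alpha(t)$ that attracts all its positive solutions \cite[Theorem 5.2.1]{Zhao}. The spreading speed of the limiting KPP equation is $c^*:=2\sqrt{\bar a_-}$.

In the moving frame, $w(t,x):=u(t,x+ct)$ solves
\begin{equation}\label{E}
w_t=w_{xx}+cw_x+wg(t,x,w).
\end{equation}
A \emph{forced wave} is a bounded positive solution $U$ of \eqref{E} on $\R^2$ that is $T$-periodic in $t$. It is a \emph{KPP wave} if $U(t,-\infty)=\alpha(t)$ and $U(t,+\infty)=0$, and a \emph{pulse wave} if $U(t,\pm\infty)=0$. Limits as $x\to\pm\infty$ are always meant uniformly in $t$.

Our starting point is the work of Fang, Peng and Zhao \cite{FPZ}, in which $g$ is non-increasing in $x$. Their hypotheses, read with the uniform regularity used in their proofs, imply (H1)--(H4). They proved that a KPP wave exists exactly when $c<c^*$, that it is unique, and that there is no pulse wave when $c>-c^*$. For $c\le-c^*$ they constructed infinitely many pulse waves under the condition
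\begin{equation}\label{rate}
\sup_t|a(t,x)-a_-(t)|=o(|x|^{-m-r})\quad\text{as $x\to-\infty$, for some $r>0$},
\end{equation}
with $m=1$ if $c<-c^*$ and $m=2$ if $c=-c^*$. In the same range of speeds they proved extinction when $\int e^{-c^*x/2}\phi\,dx<\infty$, and suggested that solutions with heavier tails may converge to pulse waves.

More is known when $g$ does not depend on $t$. Generalized principal eigenvalues were used in \cite{BDNZ,BR} for localized habitats, and pulse waves were found in \cite{FLW} for the logistic equation. Berestycki and Fang \cite{BF} determined the existence, multiplicity and attractivity of forced waves in non-monotone autonomous environments, apart from some critical cases. Ordered families of waves, with a minimal element of faster decay, already appear in their work. For the autonomous logistic equation with two favorable limits, Tang, Wang and Wu \cite{TWW} computed the tails of the critical waves when the growth rate converges in a regularly varying way. They also gave sufficient conditions for convergence to these waves, such as asymptotic equality of the tails. Time periodic and more general time dependent environments are studied further in \cite{JW,Vo,ZZ}, and abstract monotone systems in \cite{YZ}. In \cite{Vo} the scalar pulse wave theorem is still stated under \eqref{rate}.

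Our aim is to remove both the monotonicity in $x$ and condition \eqref{rate}, to list all the waves, and to determine which initial values converge to each of them. To our knowledge, the characterization of the basins is new even for autonomous equations. Let
\[
\Lc:=\partial_t-\partial_{xx}-c\partial_x-a(t,x),
\]
and let $\Lambda_c(I)$ be the periodic principal eigenvalue of $\Lc$ on a bounded interval $I$ with Dirichlet conditions. Define
\[
\hat c:=2\sqrt{-\lim_{n\to\infty}\Lambda_0((-n,n))}.
\]
Then $\hat c\ge c^*$, with equality if $a\le a_-$. The first result concerns KPP waves.

\begin{theorem}\label{T1}
Every forced wave is a KPP wave or a pulse wave. If $c\ge\hat c$, there is no forced wave. If $c<\hat c$, there is exactly one KPP wave, which we denote by $U_\infty$.
\end{theorem}

The existence of pulse waves depends only on the environment near $-\infty$, through the following nonoscillation condition:
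\begin{enumerate}
\item[(N)] there is a positive $T$-periodic function $h$ with $\Lc h\ge0$ on some half-line $x\le x_0$.
\end{enumerate}
This condition is automatic when $c<-c^*$. Suppose that $c\le-c^*$ and (N) holds. We then fix a bounded Lipschitz function $q(x)\ge0$, vanishing near $-\infty$, such that $\Lq:=\Lc+q$ has a positive periodic supersolution on $\R$ that is not a solution. Such a $q$ always exists, and \emph{one may take $q=0$ if $a\le a_-$ or if $c<-\hat c$}. The equation $\Lq\Psi=0$ has exactly one bounded positive periodic solution with $\Psi(0,0)=1$. These facts are proved in section 4.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] A pulse wave exists if and only if $c<-c^*$, or $c=-c^*$ and (N) holds. When $c=-c^*$, (N) holds if $a(t,x)-a_-(t)\le1/(4x^2)$ near $-\infty$, and it fails if $\liminf_{x\to-\infty}x^2(\bar a(x)-\bar a_-)>1/4$.
\item[(ii)] Suppose that pulse waves exist. For every pulse wave $U$, the limit $\theta=\lim_{x\to-\infty}U/\Psi$ exists and is a constant in $[0,\infty)$. Each $\theta>0$ belongs to exactly one pulse wave $U_\theta$. The value $\theta=0$ belongs to exactly one pulse wave $U_0$ if $c>-\hat c$, and to none if $c\le-\hat c$, in which case we set $U_0:=0$. The map $\theta\mapsto U_\theta$ is strictly increasing on $[0,\infty]$ and continuous for locally uniform convergence.
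\end{enumerate}
\end{theorem}

In particular, in the setting of \cite{FPZ} pulse waves exist if and only if $c\le-c^*$, however slowly $a$ converges, and they fill the whole region between $0$ and the KPP wave.

The third result describes the dynamics. A \emph{limit orbit} of $w$ is a locally uniform limit of $w(t+n_jT,x)$ along integers $n_j\to\infty$. We write $u\to V$ if $\sup_{x\in\R}|u(t,x)-V(t,x-ct)|\to0$ as $t\to\infty$. When pulse waves exist, we solve the \emph{linear} problem $\Lq v=0$, $v(0,\cdot)=\phi$, and set
\[
\Theta(t):=v(t,0)/\Psi(t,0).
\]

\begin{theorem}\label{T3}
Let $u$ be the solution of \eqref{main}.
\begin{enumerate}
\item[(i)] Suppose that there is no pulse wave. As $t\to\infty$, uniformly on every half-line $x\ge x_0$, we have $w\to0$ if $c\ge\hat c$, and $w-U_\infty\to0$ if $c<\hat c$. If $-c^*<c<\hat c$, then also
\[
\lim_{t\to\infty}\sup_{x\ge-\mu t}|u(t,x)-U_\infty(t,x-ct)|=0,\quad\forall\mu\in(0,c^*).
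\]
\item[(ii)] Suppose that pulse waves exist. If $\Theta$ is unbounded, then $U_\infty$ is a limit orbit of $w$. If $\Theta$ is bounded, then
\begin{equation}\label{track}
\lim_{t\to\infty}\sup_{x\in\R}|u(t,x)-U_{\Theta(t)}(t,x-ct)|=0.
\end{equation}
\item[(iii)] The basins of attraction are as follows.
\begin{enumerate}
\item[(a)] For $c<\hat c$, $u\to U_\infty$ if and only if $\liminf_{x\to-\infty}\int_{x-L}^x\phi>0$ for some $L>0$.
\item[(b)] For a pulse wave $U_\theta$, $u\to U_\theta$ if and only if $\Theta(t)\to\theta$.
\item[(c)] $u\to0$ if and only if $c\le-\hat c$ and $\Theta(t)\to0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, $u\to U_\theta$ whenever $\phi(x)/\Psi(0,x)\to\theta<\infty$ as $x\to-\infty$, which confirms the suggestion in \cite{FPZ}. There are also solutions that wander forever along a prescribed arc of pulse waves (Remark \ref{arc}). One might expect that $\Theta(t)\to\infty$ is equivalent to \emph{locally} uniform convergence of $w$ to $U_\infty$. This condition is necessary, but we show in Lemma \ref{counter} that it is not sufficient. We do not characterize that larger basin, nor do we study the fronts that travel far from the edge of the habitat.

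The proofs replace explicit exponential barriers by positive solutions of the linearized equation, in the spirit of criticality theory (see \cite{Pin2}). The main step is a dichotomy: either $w$ is exponentially small at $-\infty$ uniformly in time, and then the nonlinear term is negligible there, or $w$ comes arbitrarily close to the KPP wave. The idea that the linear problem selects the wave is classical for the homogeneous equation \cite{Bramson}.

Section 2 collects the basic estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in sections 3, 4 and 5, respectively, and section 6 treats an epidemic model.

\section{Preliminaries}

Throughout, periodic means $T$-periodic in $t$, an entire solution is one defined on $\R^2$, and $C$ denotes a positive constant that may change from line to line. We set
\[
p(t):=e^{\int_0^t(a_-(s)-\bar a_-)ds},\qquad p_+(t):=e^{\int_0^t(b(s)-\bar b)ds},\qquad P(\lambda):=\lambda^2+c\lambda+\bar a_-.
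\]
For $|c|\ge c^*$ the roots $\lambda_1\le\lambda_2$ of $P$ are real, with the sign of $-c$. We have
\begin{equation}\label{exp}
\Lc(pe^{\nu x})=-\big(P(\nu)+a-a_-\big)pe^{\nu x}.
\end{equation}
By (H1) and (H2), there are $X_0,\eta_0>0$ such that
\begin{equation}\label{small}
g(t,x,u)>a_-(t)-\bar a_-\quad\text{for }x\le-X_0,\ 0\le u\le\eta_0.
\end{equation}
Since $w\le\max\{M,\sup\phi\}$, limit orbits exist and are bounded entire solutions of \eqref{E}. Also $0\le a-g(t,x,w)\le Cw$, so that, with $\Gamma_t$ the heat kernel,
\begin{equation}\label{heat}
e^{-Ct}(\Gamma_t*\phi)(x+ct)\le w(t,x)\le e^{Ct}(\Gamma_t*\phi)(x+ct).
\end{equation}

We use the Harnack inequality \cite{Lieb} in the following form. If $z\ge0$ solves $z_t=z_{xx}+cz_x+kz$ in $(t-1,t+\tau]\times(y-L-1,y+L+1)$, then $z(t,y)\le C\min_{|x-y|\le L}z(t+\tau,x)$, where $C$ depends only on $c$, $\tau>0$, $L$ and $\sup|k|$. For periodic $z$, all values on $\R\times[y-L,y+L]$ are therefore comparable, uniformly in $y$.

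The eigenvalue $\Lambda_c(I)$ has a positive periodic eigenfunction and is non-increasing in $I$ and in $a$ \cite{Hess}. Comparison with $a_-\pm\epsilon$ gives the assertions about $\hat c$ made in section 1. Multiplication by $e^{-cx/2}$ gives $\Lambda_c(I)=\Lambda_0(I)+c^2/4$. Hence $\Lambda_c(I)<0$ for some $I$ if $|c|<\hat c$. By the Harnack inequality, the normalized eigenfunctions on $(-n,n)$ for $c=0$ converge along a subsequence to a positive periodic function $h_0$. Then
\begin{equation}\label{hc}
h_c:=e^{-cx/2}h_0\quad\text{satisfies}\quad\Lc h_c=\tfrac14(c^2-\hat c^2)h_c\quad\text{on }\R^2.
\end{equation}

We call $d$ a \emph{subsolution of $\Lc$} if $d_t-d_{xx}-cd_x\le\rho d$ for some bounded function $\rho\le a$. If $z_1,z_2\ge0$ are bounded solutions of \eqref{E} and $k\ge1$, then $z_2-kz_1$ is a subsolution of $\Lc$. Indeed, $kz_1$ is a supersolution of \eqref{E}, and the difference quotients of $u\mapsto ug(t,x,u)$ are bounded and at most $a$.

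\begin{lemma}\label{MP}
Let $d$ be a subsolution of $\Lc$. The following hold, and also hold with $\Lq$ in place of $\Lc$.
\begin{enumerate}
\item[(i)] If $d$ is bounded above on $\R\times[R,\infty)$ and $d(\cdot,R)\le0$, then $d\le0$ there.
\item[(ii)] Let $d$ and $h>0$ be periodic, with $\Lc h\ge0$ on an interval $J$. If $d/h$ attains a positive maximum at an interior point, then it is constant. In particular, $d\le0$ on $J$ if $\limsup d/h\le0$ at both ends of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), comparison gives $d(t,x)\le(\sup d^+)e^{\int_s^tb}$ for $s<t$, and we let $s\to-\infty$. For (ii), apply the strong maximum principle to $kh-d$, where $k$ is the maximum, and use periodicity.
\end{proof}

By (ii) and the Fredholm alternative, periodic Dirichlet problems on compact subintervals of $J$ are uniquely solvable and obey the comparison principle. The next lemma is a version of the Poincar\'e--Perron theorem.

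\begin{lemma}\label{Perron}
Let $h$ be a positive periodic solution of $h_t=h_{xx}+ch_x+k(t,x)h$ on a left half-line, where $k\to a_-$ as $x\to-\infty$. Then $|c|\ge c^*$, and $\ln h=(\lambda+o(1))x$ as $x\to-\infty$ for some $\lambda\in\{\lambda_1,\lambda_2\}$.
\end{lemma}
\begin{proof}
The average $W:=\overline{h/p}$ satisfies $W''+cW'+(\bar a_-+o(1))W=0$, so $r:=W'/W$ satisfies $r'=-P(r)+o(1)$. Near $-\infty$, a level that is not a root of $P$ can be crossed by $r$ in one direction only. Hence $r(-\infty)$ exists in $[-\infty,\infty]$. It is finite, since otherwise $1/r\to0$ and $(1/r)'\to1$. It is a root of $P$, since otherwise $r'$ has a nonzero limit. Finally, $h$ is comparable to $W$ by the Harnack inequality.
\end{proof}

\begin{lemma}\label{move}
Let $\gamma\ge0$, and let $\Sigma$ be a compact set such that $\gamma<\bar a_--(c+s)^2/4$ for all $s\in\Sigma$. There are $X,\delta>0$ such that
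\[
w(t_0+1+\tau,y+s\tau)\ge\delta\min\{1,e^{\gamma\tau}w(t_0,y)\}
\]
whenever $s\in\Sigma$, $t_0\ge1$, $\tau\ge0$ and $y,\,y+s\tau\le-X$. For the solution $v$ of the linear problem, the same holds with $\delta e^{\gamma\tau}v(t_0,y)$ on the right.
\end{lemma}
\begin{proof}
Choose $\epsilon,L>0$ with $\gamma+\epsilon+\pi^2/(4L^2)\le\bar a_--(c+s)^2/4$ on $\Sigma$. Choose $X,\eta>0$ such that $g\ge a_--\epsilon$ for $x\le-X+L$ and $0\le u\le\eta$. With $\xi:=x-y-s(t-t_0-1)$, let
\[
\underline w:=A(t)p(t)e^{-(c+s)\xi/2}\cos\frac{\pi\xi}{2L},\qquad A(t):=\delta_1\min\{1,e^{\gamma(t-t_0-1)}w(t_0,y)\},
\]
for $|\xi|\le L$ and $0\le t-t_0-1\le\tau$. Since $A'\le\gamma A$, we have $\underline w_t\le\underline w_{xx}+c\underline w_x+(a_--\epsilon)\underline w$. If $\delta_1$ is small, independently of $s,t_0,y$ and $\tau$, then $\underline w\le\eta$, and $\underline w\le w$ at $t=t_0+1$ by the Harnack inequality. So $\underline w\le w$, and we evaluate at $\xi=0$. For $v$, enlarge $X$ so that $q=0$ for $x\le-X+L$, and omit the minimum in $A$.
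\end{proof}

\begin{lemma}\label{tails}
\begin{enumerate}
\item[(i)] There is $\eta>0$ such that $w(t,x)\le C(e^{\bar bt}+e^{-\eta x})$ for $x\ge R$.
\item[(ii)] Let $z$ be a bounded solution of \eqref{E} and $x_n\to-\infty$. If $z\ge\delta>0$ on discs centered at $(t_n,x_n)$ whose radii tend to infinity, then $z(t_n,x_n)-\alpha(t_n)\to0$.
\item[(iii)] Every forced wave is a KPP wave or a pulse wave. The latter is possible only if $c\le-c^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For small $\eta$, the function $Cp_+(t)(e^{\bar bt}+e^{-\eta x})$ is a supersolution of $\Lc$ on $x\ge R$.

(ii) Translate by $x_n$ in space and by the multiple of $T$ nearest to $t_n$ in time. Any limit is a bounded entire solution of $z_t=z_{xx}+cz_x+zg_-(t,z)$ with $z\ge\delta$. Comparing it with solutions of $u'=ug_-(t,u)$ started at time $-mT$, and letting $m\to\infty$, we see that it equals $\alpha$.

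(iii) Let $U$ be a forced wave. Then $U(t,+\infty)=0$ by (i). By \eqref{small}, $W:=U/p$ satisfies $W_t-W_{xx}-cW_x>0$ wherever $x<-X_0$ and $U\le\eta_0$, so it has no local minimum at such a point. Hence $m(x):=\min_tW(t,x)$ cannot satisfy $0=\liminf_{x\to-\infty}m<\limsup_{x\to-\infty}m$. If the lower limit is positive, then $U(t,-\infty)=\alpha(t)$ by (ii). Otherwise $m\to0$, and $U(t,-\infty)=0$ by the Harnack inequality. In that case Lemma \ref{Perron} applies to $U$. The root $\lambda$ cannot be negative, so $c\le-c^*$.
\end{proof}

\section{Forced KPP type waves}

Theorem \ref{T1} follows from Lemma \ref{tails}(iii) and the three lemmas of this section.

\begin{lemma}\label{nonex}
{\sc (Nonexistence)} There is no forced wave when $c\ge\hat c$.
\end{lemma}
\begin{proof}
For the speed $\hat c$ the roots of $P$ are negative. By \eqref{hc} and Lemma \ref{Perron}, $h_{\hat c}\to\infty$ as $x\to-\infty$. The same is then true of $h_c=e^{-(c-\hat c)x/2}h_{\hat c}$, and $\Lc h_c\ge0$. If $U$ is a forced wave, $U/h_c$ attains its maximum $k$ over $x\le R$. By Lemma \ref{MP}(i), this is the maximum over $\R^2$. Lemma \ref{MP}(ii) gives $U\equiv kh_c$, which is unbounded, a contradiction.
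\end{proof}

\begin{lemma}\label{comp}
{\sc (Uniqueness)} Let $z_1,z_2\ge0$ be bounded entire solutions of \eqref{E} such that $\inf_tz_1(t,x)>0$ for some $x$ and $\limsup_{x\to-\infty}\sup_tz_2/z_1\le1$. Then $z_2\le z_1$. In particular, there is at most one KPP wave.
\end{lemma}
\begin{proof}
By the Harnack inequality, $z_1$ is bounded away from zero on each strip $|x|\le L$. So $k:=\max\{1,\sup_{x\le R}z_2/z_1\}$ is finite, and $z_2\le kz_1$ on $\R^2$ by Lemma \ref{MP}(i). Suppose that $k>1$. Then $z_2/z_1\to k$ along points $(t_n,x_n)$ with $x_n$ bounded. Translating in time by multiples of $T$ and passing to the limit, we obtain entire solutions $z_1^*>0$ and $z_2^*\le kz_1^*$, with equality at some point. By the strong maximum principle, $z_2^*=kz_1^*$ at all earlier times. This is impossible, because $z_2^*\le\frac{1+k}2z_1^*$ near $x=-\infty$.
\end{proof}

\begin{lemma}\label{ex}
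{\sc (Existence)} A KPP wave $U_\infty$ exists when $c<\hat c$. Every limit orbit of $w$ lies below $U_\infty$ if $c<\hat c$, and is zero if $c\ge\hat c$. If $|c|<\hat c$, then every limit orbit lies above some forced wave, and the infimum of all forced waves is not identically zero.
\end{lemma}
\begin{proof}
Let $\bar w$ solve \eqref{E} with the constant initial value $\max\{M,\sup\phi\}$. Then $\bar w(t+nT,x)$ decreases in $n$ to a periodic solution $\bar U$, which lies above every limit orbit. If $c\ge\hat c$, then $\bar U=0$ by Lemma \ref{nonex}. If $c<0$, then by \eqref{small} the function
\begin{equation}\label{sub}
\delta p(t)\big(1-e^{-c(x+X_0)}\big)^+
\end{equation}
is a generalized subsolution of \eqref{E} for all small $\delta>0$. So $\bar U$ is a KPP wave by Lemma \ref{tails}(iii).

Let $|c|<\hat c$. Take $I$ with $\Lambda_c(I)<0$, and let $\varphi$ be the principal eigenfunction, extended by zero. There is $\delta_0>0$ such that $\delta\varphi$ is a generalized subsolution for $0<\delta\le\delta_0$. For small $\delta$ we have $\delta\varphi(0,\cdot)\le w(T,\cdot)$, and the solution starting from $\delta\varphi(0,\cdot)$ increases along multiples of $T$ to a forced wave. This wave lies below every limit orbit. In particular $\bar U>0$, and for $0\le c<\hat c$ it is a KPP wave by Lemma \ref{tails}(iii).

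Finally, every forced wave $U$ satisfies $U\ge\delta_0\varphi$. Otherwise some $\delta\varphi$ with $\delta<\delta_0$ touches $U$ from below inside $I$. The strong maximum principle then gives $U\equiv\delta\varphi$ on $I$, which fails at the endpoints.
\end{proof}

Lemmas \ref{tails}(ii) and \ref{comp} also give the following fact for $c<\hat c$:
\begin{equation}\label{rigid}
\text{a limit orbit $z$ with $\liminf_{x\to-\infty}\inf_tz>0$ coincides with $U_\infty$.}
\end{equation}

\section{Forced pulse waves}

In this section we prove Theorem \ref{T2}. For $c<-c^*$, \eqref{exp} with $\lambda_1<\nu<\lambda_2$ shows that (N) holds. For $c>-c^*$ there is no pulse wave by Lemma \ref{tails}(iii). We begin with the critical speed.

\begin{lemma}\label{crit}
{\sc (Nonexistence)} Let $c=-c^*$. If (N) fails, there is no pulse wave. Moreover, the two criteria for (N) in Theorem \ref{T2}(i) are valid.
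\end{lemma}
\begin{proof}
Here $\lambda_1=\lambda_2=c^*/2$. Let $U$ be a pulse wave and $\nu=3\lambda_1/2$. Lemma \ref{Perron} gives $U=e^{(\lambda_1+o(1))x}$. Thus $h:=U-pe^{\nu x}$ is positive near $-\infty$, and by \eqref{exp},
\[
\Lc h\ge-CU^2+(P(\nu)+o(1))pe^{\nu x}>0
\]
there. So (N) holds.

Next, let $V:=a-a_-$ and note that $\Lc(pe^{\lambda_1x}Y)=pe^{\lambda_1x}(Y_t-Y_{xx}-VY)$. If $V\le1/(4x^2)$ near $-\infty$, the choice $Y=|x|^{1/2}$ gives (N). Conversely, suppose that $Y>0$ is periodic and $Y_t\ge Y_{xx}+VY$. As in \cite{HSV}, we divide by $Y$ and average in time. By Jensen's inequality, $\ell:=\overline{\ln Y}$ satisfies $\ell''+(\ell')^2+\bar V\le0$, that is, $(e^\ell)''+\bar Ve^\ell\le0$. If $\bar V\ge\kappa/x^2$ near $-\infty$ with $\kappa>1/4$, this contradicts Sturm's comparison theorem, since the Euler equation $y''+\kappa x^{-2}y=0$ is oscillatory.
\end{proof}

For the rest of this section, $c\le-c^*$ and (N) holds. We first check that $q$ exists. Join the function $h$ of (N) to the constant $1$ across $[x_0-1,x_0]$, obtaining a positive periodic function $H$ on $\R$. Any $q\ge0$ that vanishes for $x\le x_0-2$ and equals a large constant for $x\ge x_0-1$ gives $\Lq H\ge0$ and $\Lq H\not\equiv0$. With $q=0$, we may take $H=h_c$ if $c<-\hat c$. If $a\le a_-$, we may take $H=pe^{\lambda_1x}$, by \eqref{exp} and (H3). We now fix $q$ and $H$.

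\begin{lemma}\label{Psi}
The equation $\Lq\Psi=0$ has a bounded positive periodic solution with $\Psi(0,0)=1$, and $\ln\Psi=(\lambda_1+o(1))x$ as $x\to-\infty$. Every bounded nonnegative entire solution of this equation is a multiple of $\Psi$. There is also a positive periodic solution $\Phi$ on $x\le0$ with $\Phi/\Psi\to0$ as $x\to-\infty$.
\end{lemma}
\begin{proof}
\emph{Step 1. Existence.} Solve the periodic problem $\Lq\psi_n=0$ on $(-n,n)$ with boundary values $1$ at $-n$ and $0$ at $n$. By the Harnack inequality, $\psi_n/\psi_n(0,0)$ converges along a subsequence to a positive periodic solution $\Psi$. Comparison with multiples of $p_+$ on $[R,n]$ shows that $\Psi$ is bounded for $x\ge R$. By Lemma \ref{Perron}, it decays exponentially as $x\to-\infty$.

\emph{Step 2. Periodic solutions.} Let $h$ be a bounded positive periodic solution and $y<R$. By both parts of Lemma \ref{MP}, the suprema of $h/\Psi$ and $\Psi/h$ over $x\ge y$ are attained on the line $x=y$. Applying the Harnack inequality on this line and letting $y\to-\infty$, we get
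\[
\sup h/\Psi\le C\inf h/\Psi.
\]
The solution $h-(\inf h/\Psi)\Psi$ is either zero or positive. If it were positive, it would violate this inequality. So $h$ is a multiple of $\Psi$.

\emph{Step 3. Entire solutions.} We adapt an idea from \cite{KT,Pin1}. By the Harnack inequality, there is $C_0$ such that $z(t-T,x)\le C_0z(t,x)$ for every nonnegative entire solution $z$. Let $\mathcal Sz:=C_0^{-1}z(\cdot-T,\cdot)$. Both $\mathcal S$ and $\mathrm{Id}-\mathcal S$ preserve the cone of these solutions, so $\mathcal S^n(\mathrm{Id}-\mathcal S)^kz\ge0$ for all $n,k\ge0$. Thus, for fixed $(t,x)$, the sequence $(\mathcal S^nz)(t,x)$ is completely monotone. By Hausdorff's moment theorem it equals $\int_0^1r^n\,dm(r)$ for a nonnegative measure $m$. Therefore
\[
z(t,x)-2z(t-T,x)+z(t-2T,x)=\int_0^1(1-C_0r)^2\,dm(r)\ge0.
\]
Hence $n\mapsto z(t+nT,x)$ is convex on $\mathbb Z$. If $z$ is bounded, this sequence is constant, and Step 2 applies.

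\emph{Step 4. The solution $\Phi$.} Let $\Phi$ be the increasing limit of the periodic solutions on $(-n,0)$ with boundary values $0$ at $-n$ and $1$ at $0$. They are bounded by $C\Psi$. By construction, if a positive periodic supersolution on $(-\infty,y]$ dominates $\Phi$ at $x=y$, then it does so for $x\le y$. In particular, $\max_t(\Phi/\Psi)(t,y)$ is non-decreasing in $y$.

Suppose that its limit at $-\infty$ is positive. Then $\Psi\le C\Phi$ for $x\le-1$ by the Harnack inequality. Together with Lemma \ref{MP}(i), this shows that $\Psi/h$ is bounded for every positive periodic supersolution $h$ on $\R$. Put $k:=\sup\Psi/H$. As $H$ is not a solution, $kH-\Psi$ is a positive supersolution. So $\Psi\le C(kH-\Psi)$, which contradicts the definition of $k$. Hence $\Phi/\Psi\to0$.

\emph{Step 5. The exponent.} Suppose that $\lambda_1<\lambda_2$ and $\ln\Psi=(\lambda_2+o(1))x$. For $\lambda_1<\nu<\lambda_2$, the function $h=pe^{\nu x}$ is a supersolution near $-\infty$, and $\Psi/h\to0$. Lemma \ref{MP}(ii), applied to $\Psi-C\Phi$, gives $\Psi\le C\Phi$ near $-\infty$. This contradicts Step 4.
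\end{proof}

Fix $\nu\in(\lambda_1,\frac54\lambda_1]$, with $\nu<\lambda_2$ if $\lambda_1<\lambda_2$, and set
\[
f(x):=\min\{e^{\nu x},1\},\qquad\beta:=\tfrac56\lambda_1.
\]
The following function will absorb the nonlinear term.

\begin{lemma}\label{Z}
There is a bounded periodic function $Z$ such that $\Lq Z=f$ and $f\le CZ$ on $\R^2$, and $Z/\Psi\to0$ as $x\to-\infty$.
\end{lemma}
\begin{proof}
Let $Y:=Ape^{\nu x}$ if $\lambda_1<\lambda_2$, and $Y:=A(\Phi-pe^{\nu x})$ if $\lambda_1=\lambda_2$. By \eqref{exp} and Lemma \ref{Perron}, we can choose $A$ and $y<0$ such that $Y>0$ and $\Lq Y\ge f$ for $x\le y$. Also $Y/\Psi\to0$.

Let $Z_n$ be the periodic solution of $\Lq Z_n=f$ on $(-n,n)$ with zero boundary values. It increases with $n$. Let $m_n$ be its maximum over $y\le x\le R$. Since $\Lq p_+\ge|\bar b|p_+$ for $x\ge R$, comparison gives
\[
Z_n\le Y+Cm_n\Phi\ \text{ on }[-n,y],\qquad Z_n\le C(1+m_n)\ \text{ on }[R,n].
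\]
If $m_n\to\infty$, a subsequence of $Z_n/m_n$ converges to a nonzero bounded nonnegative periodic solution that is $O(\Phi)$ at $-\infty$. This contradicts Lemma \ref{Psi}. So $Z:=\lim Z_n$ is bounded, solves $\Lq Z=f$, and is $o(\Psi)$.

Finally, for a small $\epsilon>0$ independent of $x_1\in\R$, we have $\Lq\big(\epsilon f(x_1)(1-(x-x_1)^2)\big)\le f$ on $|x-x_1|\le1$. Hence $Z(t,x_1)\ge\epsilon f(x_1)$.
\end{proof}

We come to the main dichotomy.

\begin{lemma}\label{key}
For every $\phi$ we have $w\le v+CZ$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\Theta$ is bounded;
\item[(b)] $w(t,x)\le Ce^{\beta x}$ for all $t\ge1$ and $x\in\R$;
\item[(c)] $U_\infty$ is not a limit orbit of $w$.
\end{enumerate}
If they hold, then $|w-v|\le CZ$ for all $t\ge0$ and $x\in\R$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{diff}
\Lq(w-v)=qw-w\big(a-g(t,x,w)\big).
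\end{equation}
The right side is at most $Cf$, because $q$ vanishes near $-\infty$. So $w\le v+CZ$. Next,
\[
\sup_{s>0}\frac{\bar a_--(c+s)^2/4}{s}=\frac{|c|}2-\sqrt{\frac{c^2}4-\bar a_-}=\lambda_1>\beta.
\]
We can therefore choose $s_0>0$, a compact neighborhood $\Sigma$ of $s_0$, and $\gamma>\beta s_0$ to which Lemma \ref{move} applies. Let $X$ and $\delta$ be given by that lemma.

(a)$\Rightarrow$(b). Let $t\ge1$, $y\le-X$ and $\tau=(|y|-X)/s_0$. Lemma \ref{move} and the Harnack inequality give
\begin{equation}\label{back}
v(t,y)\le\delta^{-1}e^{-\gamma\tau}v(t+1+\tau,-X)\le Ce^{\beta y}\,\Theta(t+2+\tau).
\end{equation}
Since $w$ is bounded, $w\le v+CZ$, and $Z=o(\Psi)=o(e^{\beta x})$ at $-\infty$, (b) follows.

(b)$\Rightarrow$(a). The lower bound in \eqref{heat} at $t=1$ gives $\int_x^{x+1}\phi\le Ce^{\beta x}$. The upper bound then gives $w(t,x)\le Ct^{-1/2}e^{\beta x}$ for $0<t\le1$. As $w$ is bounded and $3\beta/2\ge\nu$, we obtain
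\[
w\big(a-g(t,x,w)\big)\le Cw^{3/2}\le C\max\{1,t^{-3/4}\}f\quad\text{for all }t>0.
\]
Let $A(t):=C_1(1+\min\{t,1\}^{1/4})$. Since $f\le CZ$, the quantity $\Lq(AZ)=A'Z+Af$ exceeds the last expression when $C_1$ is large. By \eqref{diff} and comparison, $v-w\le AZ$. This proves (a) and the last assertion.

Clearly (b) implies (c). Suppose that (b) fails. Then $w(t_n,y_n)e^{-\beta y_n}\to\infty$ for some $t_n\ge1$ and $y_n\to-\infty$. Let $m_nT$ be the multiple of $T$ nearest to $t_n+1+|y_n|/s_0$. Fix $t\in\R$ and $x\le-X$. Then
\[
\tau_n:=t+m_nT-t_n-1=|y_n|/s_0+O(1),\qquad (x-y_n)/\tau_n\to s_0.
\]
For large $n$ we have $\gamma\tau_n\ge\beta|y_n|$, and Lemma \ref{move} gives
\[
w(t+m_nT,x)\ge\delta\min\{1,e^{\gamma\tau_n}w(t_n,y_n)\}=\delta.
\]
So some limit orbit is at least $\delta$ on $x\le-X$. By \eqref{rigid} it equals $U_\infty$, and (c) fails.
\end{proof}

Suppose that $\Theta$ is bounded. Then $v\le w+CZ$ is bounded. By Lemmas \ref{Psi} and \ref{key}, every sequence of integers tending to infinity has a subsequence $n_j$ such that, locally uniformly,
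\begin{equation}\label{limit}
v(\cdot+n_jT,\cdot)\to\theta\Psi,\qquad w(\cdot+n_jT,\cdot)\to z,\qquad|z-\theta\Psi|\le CZ,
\end{equation}
for some constant $\theta\ge0$. In particular, $z/\Psi\to\theta$ as $x\to-\infty$. The next lemma completes the proof of Theorem \ref{T2}.

\begin{lemma}\label{class}
{\sc (Existence and classification)} If $c\le-c^*$ and (N) holds, then pulse waves exist and are as described in Theorem \ref{T2}(ii).
\end{lemma}
\begin{proof}
Let $U$ be a pulse wave and take $\phi=U(0,\cdot)$. Condition (c) of Lemma \ref{key} holds, so \eqref{limit} gives $U/\Psi\to\theta$ for some $\theta\in[0,\infty)$.

Given $\theta>0$, take $\phi=\theta\Psi(0,\cdot)$. Then $v=\theta\Psi$, and \eqref{limit} provides a bounded entire solution $z$ with $z/\Psi\to\theta$. Lemma \ref{comp}, applied to $z$ and $z(\cdot+T,\cdot)$ in both orders, shows that $z$ is periodic. So $U_\theta:=z$ is a pulse wave. The same lemma shows that it is unique for this $\theta$, and that $U_\theta\le U_{\theta'}\le U_\infty$ for $\theta<\theta'<\infty$. The inequalities are strict by the strong maximum principle.

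We turn to $\theta=0$. Fix $y<R$ such that $q=0$ for $x\le y$, so that $\Lc\Psi=0$ there.

Let $c\le-\hat c$, and suppose that $U$ is a wave with $U/\Psi\to0$. Take $h=pe^{\lambda_1x}$ if $a\le a_-$, and $h=h_c$ otherwise. Then $\Lc h\ge0$. Let $k$ be the maximum of $U/h$ over $y\le x\le R$. Lemma \ref{MP}, with $\Psi$ as the supersolution on $x\le y$, gives $U\le kh$ on $\R^2$, and then $U\equiv kh$. Hence
\[
0\le k\Lc h=U\big(g(t,x,U)-a\big)\le0.
\]
If $a\le a_-$, this contradicts $\Lc h\not\equiv0$. Otherwise it contradicts the second alternative in (H4). So there is no such wave.

Let $c>-\hat c$. Then $\hat c>c^*$, so the second alternative in (H4) holds. By Lemma \ref{ex}, $U_0:=\lim_{\theta\downarrow0}U_\theta$ is a forced wave, and clearly $U_0/\Psi\to0$. Let $V_1,V_2$ be two waves that are $o(\Psi)$, and let $k$ be the larger of $1$ and the maximum of $V_2/V_1$ over $y\le x\le R$. As before, Lemma \ref{MP} gives $V_2\le kV_1$ on $\R^2$. If $k>1$, equality holds somewhere, and hence everywhere. Then $g(t,x,kV_1)\equiv g(t,x,V_1)$, contrary to (H4). So $V_2\le V_1$, and $V_1=V_2$ by symmetry.

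It remains to prove continuity. As $\theta'$ tends monotonically to $\theta\in[0,\infty]$, the waves $U_{\theta'}$ converge locally uniformly to a forced wave or to zero. By the ordering, the ratio of this limit to $\Psi$ tends to $\theta$ at $-\infty$. The classification just proved identifies it as $U_\theta$.
\end{proof}

\section{Propagation dynamics}

We now prove Theorem \ref{T3} and then examine the borderline case $\Theta(t)\to\infty$.

\begin{proof}[Proof of Theorem \ref{T3}]
(i) If $c\le-\hat c$, then (N) holds by \eqref{hc}, and pulse waves exist. So here either $c\ge\hat c$, or $|c|<\hat c$ and $U_\infty$ is the only forced wave. By Lemma \ref{ex}, the only limit orbit is $0$ in the first case and $U_\infty$ in the second. Lemma \ref{tails}(i) makes the convergence uniform on right half-lines.

Let $-c^*<c<\hat c$. Choose $\mu'\in(\max\{\mu,-c\},c^*)$, and apply Lemma \ref{move} with $\gamma=0$, $s=-\mu'-c<0$ and $y=-X$. Since $\inf_{t\ge1}w(t,-X)>0$, the function $w$ is bounded away from zero in the sector $-X+s(t-2)\le x\le-X$. If $t_n\to\infty$, $x_n\to-\infty$ and $x_n\ge-(\mu+c)t_n$, then $(t_n,x_n)$ lies in this sector, and its distance to the boundary tends to infinity. Lemma \ref{tails}(ii) gives $w(t_n,x_n)-U_\infty(t_n,x_n)\to0$. This proves (i).

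(ii) The unbounded case is contained in Lemma \ref{key}. Let $\Theta$ be bounded. We claim that $z=U_\theta$ in \eqref{limit}. For $\theta>0$ this follows from Lemma \ref{comp}. For $\theta=0$, that lemma gives $z\le U_{\theta'}$ for all $\theta'>0$, so $z\le U_0$. If $U_0\ne0$, then $|c|<\hat c$. By Lemma \ref{ex}, $z$ then lies above a forced wave, and hence above $U_0$. The claim follows.

Now let $t_j\to\infty$ and $x_j\in\R$. We show that $w(t_j,x_j)-U_{\Theta(t_j)}(t_j,x_j)\to0$ along a subsequence, which gives \eqref{track}. If $|x_j|\to\infty$, both terms tend to zero, by Lemma \ref{key}(b), Lemma \ref{tails}(i) and $U_{\Theta(t)}\le U_{\sup\Theta}$. If $x_j$ is bounded, apply \eqref{limit} to the integer parts of $t_j/T$. Then $\Theta(t_j)\to\theta$, and we conclude by the claim and the continuity of $\theta\mapsto U_\theta$.

(iii) Suppose that $\phi$ satisfies the condition in (a). By \eqref{heat}, $\inf_{x\le0}w(T,x)>0$. If $c<0$, then $w$ stays above the subsolution \eqref{sub} for $t\ge T$, when $\delta$ is small. If $0\le c<\hat c$, then $\inf_{t\ge T}w(t,-X_0)>0$ by (i), and by \eqref{small} $w$ stays above a small multiple of $p$ on $x\le-X_0$. In both cases $w$ is bounded away from zero for $t\ge T$ and $x\le-X_0-1$. By \eqref{rigid}, the only limit orbit is $U_\infty$, and Lemma \ref{tails}(i),(ii) makes the convergence uniform on $\R$.

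Conversely, if $u\to U_\infty$, there are $t_1,\delta>0$ such that $w(t_1,x)\ge\delta$ near $-\infty$. By \eqref{heat} and the boundedness of $\phi$, we have $w(t_1,x)\le C\int_{x-L}^{x+L}\phi+\delta/2$ for a large $L$ independent of $x$. This proves (a).

Let pulse waves exist and $0\le\theta<\infty$. If $\Theta(t)\to\theta$, then $u\to U_\theta$ by (ii). If $u\to U_\theta$, then $\Theta$ is bounded by (ii), and \eqref{track} and the strict monotonicity of the family force $\Theta(t)\to\theta$. This proves (b), and also (c) when $c\le-\hat c$. If $|c|<\hat c$, Lemma \ref{ex} excludes extinction. If $c\ge\hat c$, so does Lemma \ref{move} with $\gamma=0$ and $s=-c$.
\end{proof}

\begin{remark}\label{arc}
{\rm Suppose that $\phi/\Psi(0,\cdot)\to\theta<\infty$ as $x\to-\infty$. For each $\epsilon>0$, the inequality $|v-\theta\Psi|\le\epsilon\Psi+C_\epsilon Z$ holds at $t=0$, and hence for all $t$. By \eqref{limit}, $\Theta(t)\to\theta$, and so $u\to U_\theta$.

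Now let $0\le\theta_1<\theta_2<\infty$ and $\phi=k\Psi(0,\cdot)$, where $\theta_1\le k(x)\le\theta_2$. Then $\theta_1\le\Theta\le\theta_2$. For fixed $t$, the value $\Theta(t)$ changes arbitrarily little when $k$ is modified far enough to the left. By induction, letting $k$ alternate between $\theta_1$ and $\theta_2$ on sufficiently long intervals, we obtain $\liminf\Theta=\theta_1$ and $\limsup\Theta=\theta_2$. By \eqref{limit} and \eqref{track}, the limit orbits of $w$ are then exactly the $U_\theta$ with $\theta_1\le\theta\le\theta_2$.}
\end{remark}

\begin{lemma}\label{counter}
Suppose that pulse waves exist. If $w-U_\infty\to0$ locally uniformly as $t\to\infty$, then $\Theta(t)\to\infty$. The converse is false, even for an autonomous monotone environment.
\end{lemma}
\begin{proof}
If $w-U_\infty\to0$ locally, then for every sufficiently negative $y$ we have $v(t,y)\ge w-CZ\ge\frac12\min\alpha$ for all large $t$. By \eqref{back}, $\liminf\Theta\ge e^{\beta|y|}/C$, and we let $y\to-\infty$.

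For the counterexample, let $g=a(x)-u$, where $a$ is smooth and non-increasing, $a=1$ for $x\le0$, and $a=-1$ for $x\ge1$. Then $c^*=2$. Take $c=-4$ and $q=0$. Starting from a large $t_1$, define $t_n$ and $y_n$ by
\[
y_n=2t_n+\ln t_n,\qquad y_{n+1}=6t_n-\ln t_n,
\]
so that $t_{n+1}/t_n\to3$. Let $\phi(x):=\sum_n\phi_0(x+y_n)$, where $\phi_0\not\equiv0$ is continuous, supported in $[-1,0]$, and $0\le\phi_0\le1$.

Let $\tilde u$ solve $\tilde u_t=\tilde u_{xx}+\tilde u(1-\tilde u)$ with initial value $\phi_0$. By Bramson's theorem \cite{Bramson}, $\sup\{\tilde u(t,x):|x|\ge2t-\frac32\ln t+r(t)\}\to0$ whenever $r(t)\to\infty$. A sum of translates of $\tilde u$ is a supersolution of \eqref{main}, so
\[
w(t_n,0)\le\sum_m\tilde u(t_n,y_m-4t_n).
\]
For $m=n$ and $m=n+1$ we have $|y_m-4t_n|=2t_n-\ln t_n$, and these two terms tend to zero. For all other $m$ and large $n$ we have $|y_m-4t_n|\ge3t_n$. These terms contribute at most $e^{t_n}\int_{|\xi|\ge3t_n-1}\Gamma_{t_n}(\xi)d\xi$, which also tends to zero. Thus $w(t_n,0)\to0$.

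On the other hand, comparison with the Dirichlet problem on $x<0$ gives
\[
v(t,-1)\ge\frac{e^t}{\sqrt{4\pi t}}\int_{-\infty}^0e^{-(y+1+4t)^2/(4t)}\big(1-e^{y/t}\big)\phi(y)\,dy.
\]
For $t_{n-1}\le t\le t_n$ we have $|4t-y_n|\le2t-\ln t$ and $y_n\ge2t$. The $n$-th bump alone therefore gives
\[
v(t,-1)\ge C^{-1}t^{-1/2}e^{t-(2t-\ln t+1)^2/(4t)}\ge C^{-1}\sqrt t.
\]
By the Harnack inequality, $\Theta(t)\to\infty$.
\end{proof}

\section{An application}

Consider the epidemic model of \cite[Section 6]{FPZ},
\begin{equation}\label{SIS}
\begin{cases}
S_t=S_{xx}+B(t,N)N-\omega(t)SI-\mu(t,N)S+\gamma(t)I,\\
I_t=I_{xx}+\omega(t)SI-\mu(t,N)I-\gamma(t)I,
\end{cases}
\qquad N=S+I,
\end{equation}
with smooth periodic coefficients $B,\mu\ge0$ and $\omega,\gamma>0$. The host population solves $N_t=N_{xx}+N(B-\mu)$. Let $n(t,x-ct)$ be a periodic traveling wave of this equation, with speed $c>0$, connecting a positive periodic state $N^*(t)$ to $0$, and with $0<n\le N^*$. Along this wave, $I$ solves \eqref{main} with
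\[
g(t,x,I)=\omega(t)n(t,x)-\mu(t,n(t,x))-\gamma(t)-\omega(t)I.
\]
Here $a_-=\omega N^*-\mu(\cdot,N^*)-\gamma$, and (H1)--(H4) hold as soon as $\bar a_->0$. No monotonicity of $\omega N-\mu(t,N)$ in $N$ is needed.

\begin{theorem}\label{Tapp}
Let $\bar a_->0$, and let $\hat c$ be computed from the function $g$ above. System \eqref{SIS} has a periodic traveling wave with total population $n(t,x-ct)$ and $S,I>0$ if and only if $c<\hat c$. This wave is unique, and $I(t,-\infty)=\alpha(t)$.
\end{theorem}
\begin{proof}
As $c>0$, there is no pulse wave. In view of Theorem \ref{T1}, it suffices to show that $U_\infty<n$. Since $g(t,x,n)=-\mu-\gamma<B-\mu$, the profile $n$ is a strict supersolution of \eqref{E}. The solution starting from $n(0,\cdot)$ stays below $n$ and converges to $U_\infty$ by Theorem \ref{T3}(i). So $U_\infty\le n$, and the inequality is strict by the strong maximum principle.
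\end{proof}

If $\omega N-\mu(t,N)$ is non-decreasing in $N$, then $\hat c=2\sqrt{\bar a_-}$, which is the threshold in \cite[Theorem 6.1]{FPZ}. Without this monotonicity the threshold can be much larger. Take
\[
B=1+KN^2,\qquad\mu=N+KN^2,\qquad\omega=K+2,\qquad\gamma=\tfrac12.
\]
Then $n$ is a Fisher--KPP wave with speed $c\ge2$, independent of $K$, and $2\sqrt{\bar a_-}=\sqrt2<c$. However, $a=Kn(1-n)+n-\frac12$, so
\[
\hat c^2/4\ge-\Lambda_0((0,1))\ge K\min_{[0,1]}n(1-n)-\pi^2-\tfrac12.
\]
For large $K$ we thus have $c<\hat c$. The pathogen then keeps pace with its host by growing in the transition zone of the invasion, although it spreads more slowly than the host in the fully occupied region.

\end{document}
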